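\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
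\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\PEff}{\overline{\mathrm{Eff}}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The Northcott property and the Manin conjecture for Fano stacks]{The Northcott property and a counterexample to the Manin conjecture for Fano stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Manin conjecture for Fano stacks, as formulated by Darda and Yasuda, is false over every number field and in every dimension at least three. The simplest counterexample is the root stack of $\PP^3$ along six planes, with orders $2,2,2,5,5,5$, equipped with its orbifold anticanonical height. Whichever thin subset is removed, at least $B^{1+\delta}$ points of height at most $B$ remain, for some $\delta>0$. The same happens for a raising function which is negative on a single sector. We also determine the orbifold pseudo-effective cone of every smooth proper DM (Deligne--Mumford) stack with projective coarse moduli space. From this we deduce the Northcott property, outside a divisor, for all big raised line bundles, and we show that the underlying height inequality characterizes bigness. In dimension at least four, our counterexamples are big.
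\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Manin conjecture \cite{FMT,BM} predicts the number of rational points of bounded anticanonical height on a Fano variety. Following Peyre \cite{Peyre}, one allows a thin subset to be discarded before counting. Ellenberg--Satriano--Zureick-Brown \cite{ESZB} and Darda--Yasuda \cite{DY} extended this circle of problems to stacks, so as to include Malle's conjecture \cite{Malle}. In \cite{DY}, a height $H_{\cL,c}$ on a DM stack $\cX$ is attached to a \emph{raised line bundle}. This consists of a line bundle $\cL$ and a real-valued \emph{raising function} $c$ on the finite set of twisted sectors of $\cX$. Suppose that $\cX$ is Fano of positive dimension, that its rational points are dense, and that $c$ is \emph{adequate}, that is, $\age+c\ge1$ on twisted sectors. Then \cite[Conj.~5.6]{DY} asserts that, for some thin subset $T$ and some $C>0$,
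\begin{equation}\label{eq:conj}
\#\{x\in\cX\langle F\rangle\setminus T\mid H_{\omega_\cX^{-1},c}(x)\le B\}\sim CB(\log B)^{\rho(\cX)+j_c(\cX)-1}.
\end{equation}
Here $\rho(\cX)$ is the Picard number and $j_c(\cX)$ counts the twisted sectors with $\age+c=1$. The smallest adequate raising function, $c=1-\age$, gives the \emph{orbifold anticanonical height}.

For this height, Darda and Yasuda proved \eqref{eq:conj} for split toric stacks \cite{DYtoric}. Since $1-\age$ often has negative values, even the finiteness of the count is a problem. The general Northcott property in \cite[Prop.~4.8]{DY} requires $\cL$ to be ample and $c$ to be positive. It is suggested in \cite[Rem.~5.7]{DY} that, outside a closed subset, it should suffice that $(\cL,c)$ be \emph{big}, meaning that its class is in the interior of the orbifold pseudo-effective cone. This cone is defined as the dual of a cone of stacky curves. Its generators, and Northcott properties with negative raising functions, were obtained for split toric stacks in \cite{DYcone} and \cite{DYtoric}. In the negative direction, Lehmann and Tanimoto \cite{LT} recently found a smooth rational threefold on which the Manin conjecture fails outside every thin subset. Its anticanonical class is big but not ample, so it does not contradict \eqref{eq:conj}.

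Our first result, Theorem~\ref{thm:main}, disproves \eqref{eq:conj}. For each $d\ge3$ we construct a $d$-dimensional Fano stack $\cX$ over $\QQ$, with smooth rational coarse moduli space, having the following property. For every number field $F$ and every thin subset $T\subset\cX\langle F\rangle$, there is $\delta>0$ such that
\[
\#\{x\in\cX\langle F\rangle\setminus T\mid H_{\omega_\cX^{-1},c}(x)\le B\}\ge B^{1+\delta}\qquad(B\gg0).
\]
This holds for $c=1-\age$. It also holds for an adequate raising function which equals $-1/2$ on one sector and is non-negative on all the others. For $d\ge4$, both raised line bundles are big, and the count is finite off the stacky locus. We do not decide the conjecture for everywhere non-negative raising functions, a case which contains the Manin conjecture for smooth Fano varieties.

Our second result confirms the suggestion of \cite[Rem.~5.7]{DY} in general. Each twisted sector $\cY$ defines a valuation $\val_\cY$ on the coarse moduli space $X$. Theorem~\ref{thm:cone} says that the orbifold pseudo-effective cone is the closed cone generated by the classes $[\cY]$ and the classes
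\[
[D]-\sum_\cY\val_\cY(D)[\cY]\qquad(D\text{ an effective divisor on }X).
\]
This is a stacky version of the duality theorem of Boucksom--Demailly--P\u{a}un--Peternell \cite{BDPP}, and it extends the toric description in \cite{DYcone}. Theorem~\ref{thm:northcott} then shows that every big raised line bundle has the Northcott property outside a divisor, with a polynomial bound. More precisely, $(\cL,c)$ is big if and only if its height dominates, on points of bounded degree in a dense open substack, a fixed positive power of the height of an ample and positively raised line bundle.

We briefly explain the counterexample. From \cite{LT} we take the idea that the $(-1)$-curves on a rational quotient of a K3 surface can carry too many points and have a non-thin union. We also take from there the use of a projective bundle to achieve bigness. What has to be added is a way to see such a surface $Z$ from a Fano stack. A raising function only records intersection multiplicities modulo the orders of stabilizers. To benefit from a negative value, one therefore needs some numbers to be nearly squarefree. Along the $(-1)$-curves these would be values of binary forms of unbounded degree, which are out of reach. We avoid this by obtaining $Z$ through projection from the only sector where negativity is used. The number which has to be squarefree is then a free coordinate on the fibers, and we can take it to be prime.

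Section~\ref{sec:val} constructs the valuations $\val_\cY$. Section~\ref{sec:cone} describes the cone, and Section~\ref{sec:northcott} derives the Northcott property. In Section~\ref{sec:fano} we define the Fano stacks, state the counterexample and estimate heights. Section~\ref{sec:surface} studies rational curves on $Z$, and Section~\ref{sec:count} counts points above them. The lower bound $B^{1+\delta}$ does not depend on Sections~\ref{sec:val}--\ref{sec:northcott}.

\subsection{Notation}

We use the terminology of \cite{DY}. The letter $F$ stands for a number field, and we fix an embedding $\Fb\subset\CC$. The residue field at a finite place $v$ has $q_v$ elements. The letter $S$ stands for a sufficiently large finite set of places, containing the infinite ones, outside of which we fix models of the objects under discussion.

The stack $\cX$ is always \emph{nice}: it is a smooth, separated, geometrically irreducible DM stack over $F$, other than $\Spec F$, whose coarse moduli space $X$ is projective. We write $d=\dim X$, and $\cX\langle F\rangle$ for the set of isomorphism classes of $F$-points. A line bundle $\cL$ on $\cX$ corresponds to a $\QQ$-line bundle $L$ on $X$. The stack is \emph{Fano} if $\omega_\cX^{-1}$ corresponds to an ample one. A subset of $\cX\langle F\rangle$ is \emph{thin} if it is covered by the images of the $F$-points under finitely many representable, non-birational morphisms from nice stacks which are generically finite onto their images.

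The \emph{sectors} are the connected components of the stack $\cJ_0\cX$ of representable morphisms $\B\mu_l\to\cX$. Those with $l>1$ are \emph{twisted}, and sums over $\cY$ run over them. Raising functions vanish on the non-twisted sector. A \emph{geometric sector} is a sector of $\cX_{\Fb}$. Let $\cO$ be either $\CC[[t]]$ or the ring of integers of the maximal unramified extension of a local field at a place outside $S$, and let $t$ be a uniformizer. A point of $\cX$ over the fraction field of $\cO$ extends uniquely to a \emph{twisted arc}, that is, a representable morphism from $[\Spec\cO[t^{1/l}]/\mu_l]$ (cf.~\cite[Lem.~2.16]{DY}). Its closed fiber determines a sector, called the \emph{residue} of the point. The residue at a place $v$ is written $\psi_v(x)$. Up to bounded factors,
\[
H_{\cL,c}(x)=H_L(\overline x)\prod_{v\notin S}q_v^{c(\psi_v(x))},
\]
where $\overline x\in X(F)$ is the image of $x$ and $H_L$ is a Weil height relative to $F$.

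\section{Twisted sectors and valuations}\label{sec:val}

Let $\cY$ be a geometric twisted sector, parametrizing morphisms from $\B\mu_l$. It is smooth and connected, hence irreducible.

\begin{defn}
A \emph{chart} of $\cY$ consists of a smooth connected affine $\Fb$-variety $U$ with a $\mu_l$-action, a representable \'etale morphism $[U/\mu_l]\to\cX_{\Fb}$, and an equivariant \'etale morphism $(x_1,\dots,x_d)\colon U\to\Aff^d$. Here $\mu_l$ acts on $\Aff^d$ with weights
\[
a_1,\dots,a_r\in\{1,\dots,l-1\},\qquad a_{r+1}=\dots=a_d=0.
\]
We require that $W:=\{x_1=\dots=x_r=0\}$ be irreducible and equal to the fixed locus, and that the induced morphism $W\to\cJ_0\cX_{\Fb}$ land in $\cY$.
\end{defn}

With this notation, $\age(\cY)=\sum a_i/l$. The morphism $W\to\cY$ is \'etale. Every point of $\cY$ is in the image of a chart: write $\cX$ \'etale locally as a quotient by the stabilizer, restrict the action to $\mu_l$, choose eigenfunctions as coordinates, and shrink.

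Given a chart, let $\widetilde V$ be the base change of $U$ along
\[
\Aff^{1+d}\to\Aff^d,\qquad(\tau,u_1,\dots,u_d)\mapsto(\tau^{a_1}u_1,\dots,\tau^{a_d}u_d).
\]
This is a smooth irreducible variety, on which $\mu_l$ acts through $U$ and by scaling $\tau$. The action fixes the divisor $\{\tau=0\}=W\times\Aff^r$ pointwise and is free elsewhere. Hence $V:=\widetilde V/\mu_l$ is smooth, and $\tau^l$ cuts out a smooth irreducible divisor $V_0\subset V$. There is a dominant morphism $V\to X_{\Fb}$.

\begin{defn}
We let $\val_\cY$ be the restriction of $\ord_{V_0}$ to the function field of $X_{\Fb}$.
\end{defn}

The variety $X$ is $\QQ$-factorial, so $\val_\cY(D)$ makes sense for every $\RR$-divisor $D$.

\begin{lem}\label{lem:geom}
The valuation $\val_\cY$ is independent of the chart. An effective Cartier divisor $D$ on $X_{\Fb}$ has order at least $\val_\cY(D)$ along every twisted arc over $\CC[[t]]$ whose closed fiber lies in $\cY$.
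\end{lem}

\begin{proof}
Consider a twisted arc whose closed fiber is the image of $P\in W(\CC)$. By \'etaleness, it comes from an equivariant morphism $\Spec\CC[[\tau]]\to U$ centered at $P$, where $\tau^l=t$. Equivariance gives $x_i\in\tau^{a_i}\CC[[t]]$. The morphism therefore lifts to $\widetilde V$, and it induces an arc on $V$ transversal to $V_0$ at a point above $P$. Conversely, every such transversal arc gives a twisted arc of this kind. So the least order of $D$ along these twisted arcs is at least $\val_\cY(D)$, with equality for general $P$. The images of two charts share a dense open substack of $\cY$. Hence they give the same value on every $D$, and thus the same valuation.
\end{proof}

A sector of $\cX$ is a Galois orbit of geometric sectors. If $D$ is defined over $F$, then $\val_\cY(D)$ is constant on this orbit, and we use the same notation for sectors of $\cX$.

\begin{lem}\label{lem:arith}
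Let $D$ be an effective Cartier divisor on $X$. If $S$ is large enough, the following holds for every finite extension $K/F$ and every place $w$ of $K$ not above $S$. If $x\in\cX(K_w)$ has twisted residue $\cY$, then the intersection multiplicity of $\overline x$ with $D$ at $w$ is at least $\val_\cY(D)$.
\end{lem}

\begin{proof}
In a chart, let $I_j\subset\cO(U)$ be the ideal generated by the monomials in $x_1,\dots,x_r$ of weight at least $j$. Suppose that $f\in I_j\setminus I_{j+1}$. Modulo $I_{j+1}$ we have $f=\sum f_\alpha x^\alpha$, where the monomials have weight $j$ and some $f_\alpha$ is nonzero on $W$. Then $f/\tau^j$ restricts to the nonzero function $\sum f_\alpha|_W\,u^\alpha$ on $W\times\Aff^r$. Thus $I_j$ consists exactly of the functions with $\ord_\tau\ge j$.

Cover the geometric twisted sectors by finitely many charts, on each of which $D$ has an equation $f$. We have just seen that $f\in I_{l\val_\cY(D)}$. The charts and these memberships spread out over the $S$-integers of a finite extension $F'/F$. After enlarging $S$, the extension $F'/F$ is unramified outside $S$, the charts remain \'etale, and they cover the twisted sectors of the model.

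Let $\cO$ be the ring of integers of the maximal unramified extension of $K_w$, with uniformizer $t$. It contains the $S$-integers of $F'$. The closed fiber of the twisted arc of $x$ lifts to one of the charts. As $\cO$ is strictly henselian, the twisted arc comes from an equivariant morphism $\Spec\cO[t^{1/l}]\to U$. Then $x_i\in t^{a_i/l}\cO$ for all $i$, so $f$ has order at least $\val_\cY(D)$.
\end{proof}

The next lemma allows us to produce twisted arcs with a prescribed sector.

\begin{lem}\label{lem:lift}
There is a projective resolution $\nu\colon Y\to X_{\Fb}$ such that each geometric twisted sector $\cY$ satisfies one of the following.
\begin{enumerate}
\item We have $\val_\cY=m_\cY\ord_{E_\cY}$ for a prime divisor $E_\cY\subset Y$ and an integer $m_\cY\ge1$. There is a dense open subset $E_\cY^\circ\subset E_\cY$ such that, for every arc $\Spec\CC[[t]]\to Y$ centered on $E^\circ_\cY$ and of order $m_\cY$ along $E_\cY$, the induced arc on $X$ lifts to a twisted arc with sector $\cY$.
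\item The valuation $\val_\cY$ is trivial, and the same lifting property holds for all arcs centered on some dense open subset $Y^\circ\subset Y$. In this case we put $m_\cY:=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\val_\cY$ is the restriction of a divisorial valuation, its residue field has transcendence degree at least $d-1$. It is therefore trivial or divisorial, and the finitely many divisorial ones can be extracted on one resolution \cite[Lem.~2.45]{KM}.

In the divisorial case, $V\dashrightarrow Y$ maps $V_0$ dominantly to $E_\cY$ with ramification index $m_\cY$. By generic smoothness, at each point of a dense open subset of $V_0$ it has the form
\[
(s,\xi,\eta)\mapsto(s^{m_\cY},\xi)
\]
in suitable formal coordinates, where the first coordinates define $V_0$ and $E_\cY$. Take $E_\cY^\circ$ inside the image of this open subset. By extracting an $m_\cY$-th root, we lift an arc as in (1) to an arc on $V$ transversal to $V_0$. This gives the required twisted arc. In the trivial case, $V_0\dashrightarrow Y$ is dominant. Hence $V\dashrightarrow\Aff^1\times Y$, with first component $\tau^l$, is smooth at the general points of $V_0$, and we conclude in the same way.
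\end{proof}

\section{Generators of the orbifold pseudo-effective cone}\label{sec:cone}

We recall the definitions from \cite[\S8]{DY}. Put
\[
\N^1_\orb(\cX)_\RR:=\N^1(X)_\RR\oplus\bigoplus_\cY\RR[\cY],
\]
and write its elements as $\theta=\theta_0+\sum\theta_\cY[\cY]$. A raised line bundle has the class $[\cL,c]=[L]+\sum c(\cY)[\cY]$. A \emph{stacky curve} is a representable morphism $f\colon\cC\to\cX_{\Fb}$ from a smooth, proper, irreducible one-dimensional DM stack with trivial generic stabilizer. Its intersection number with $\theta$ is
\[
(\cC,\theta):=\deg f^*\theta_0+\sum_P\theta_{\cY_P},
\]
where $P$ runs over the stacky points and $\cY_P$ is the residue at $P$. The cone $\PEff_\orb(\cX)$ consists of the classes which are non-negative on the general member of every family of stacky curves dominating $\cX_{\Fb}$. For a geometric sector $\cY$, we write $\theta_\cY$ for the coefficient of its Galois orbit.

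We keep the notation of Lemma~\ref{lem:lift}. The first step is to turn ordinary curves on $Y$ into stacky curves.

\begin{lem}\label{lem:patch}
Let $C$ be a smooth projective connected complex curve, and let $f\colon C\to Y_\CC$ be a morphism whose image lies in no proper closed subset defined over $\Fb$. Let $\Sigma\subset C$ be finite, and let a geometric twisted sector $\cY_P$ be given for each $P\in\Sigma$. Suppose that $f$ meets $E^\circ_{\cY_P}$ transversally at $P$ if $\val_{\cY_P}$ is non-trivial, and that $f(P)\in Y^\circ$ otherwise. Then every $\theta\in\PEff_\orb(\cX)$ satisfies
\begin{equation}\label{eq:patch}
\deg f^*\nu^*\theta_0+\sum_{P\in\Sigma}\frac{\theta_{\cY_P}}{m_{\cY_P}}\ge0.
\end{equation}
\end{lem}

\begin{proof}
Let $N_1$ be a common multiple of the $m_{\cY_P}$. Take a rational function on $C$ with order $N_1/m_{\cY_P}$ at each $P\in\Sigma$ and with a simple zero elsewhere. Its $N_1$-th root defines a connected cover $C_1\to C$ having $N_1/m_{\cY_P}$ points above $P$, each of ramification index $m_{\cY_P}$. Let $\Sigma_1$ be the preimage of $\Sigma$ and let $K=\CC(C_1)$. By Lemma~\ref{lem:lift}, over the completion of $K$ at any point above $P$, the morphism $\Spec K\to X$ has a lift to $\cX$ with residue $\cY_P$.

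We claim that these local lifts come from a single lift over $K$. The stack $\Spec K\times_X\cX$ is a gerbe with finite stabilizer $G$. It corresponds to an extension of profinite groups
\[
1\to G\to\Pi\to\Gamma_K\to1,
\]
where $\Gamma_K$ is the absolute Galois group. Its points over a field extension $K'$ correspond to the $G$-conjugacy classes of lifts of $\Gamma_{K'}\to\Gamma_K$ to $\Pi$. Choose an open normal subgroup $\Pi'\subset\Pi$ with $\Pi'\cap G=1$. Then
\[
\Pi=\Gamma_K\times_{\Pi/G\Pi'}\Pi/\Pi'.
\]
The homomorphism $\Gamma_K\to\Pi/G\Pi'$ factors through $\pi_1(C_1\setminus\Sigma')$ for some finite set $\Sigma'\supsetneq\Sigma_1$. This fundamental group is free, and it has a basis containing a generator of an inertia group at each point of $\Sigma_1$. The local lifts prescribe lifts to $\Pi/\Pi'$ of the images of these generators. Lifting the images of the other basis elements arbitrarily proves the claim.

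The resulting $K$-point extends to a stacky curve over $\CC$ with coarse moduli space $C_1$. We remove its stacky points outside $\Sigma_1$ by a cyclic cover, in the spirit of \cite[Lem.~8.12]{DY}. Let $N_2$ be divisible by the orders of all stabilizers. Take a connected cyclic cover $C_2\to C_1$ of degree $N_2$ which is \'etale over $\Sigma_1$ and totally ramified over the other stacky points. The induced stacky curve $\cC_2$ is stacky exactly above $\Sigma_1$, with unchanged residues. Thus $(\cC_2,\theta)$ is $N_1N_2$ times the left side of \eqref{eq:patch}.

Finally, spread out $\cC_2\to\cX_\CC$ over a finitely generated $\Fb$-subalgebra of $\CC$. We obtain a family of stacky curves whose general member has the same intersection number. It dominates $\cX_{\Fb}$ by the hypothesis on $f$.
\end{proof}

The moving curves provided by \cite{BDPP} may meet a given divisor only at special points, which is not enough for Lemma~\ref{lem:patch}. We use the following results instead. Let $M$ be a big divisor on a smooth complex projective variety $Y$ of dimension $d\ge2$. Let $\nu_k\colon Y_k\to Y$ be a resolution of the base ideal of $|kM|$, and let $M_k$ be the free part. Limits will be taken along the factorials $k$. The positive intersection product $\langle M^{d-1}\rangle$ of \cite{BFJ} is the limit of the curve classes $\nu_{k*}(M_k^{d-1})/k^{d-1}$. Indeed, it is the supremum of the corresponding products of the ample parts of Fujita approximations, and each of these ample parts is eventually dominated by $M_k/k$.
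\begin{enumerate}
\item[(a)] The volume is $C^1$ on the big cone, and its derivative at $M$ in the direction $\alpha$ is $d\,\langle M^{d-1}\rangle\cdot\alpha$. For a prime divisor $E$, the number $\langle M^{d-1}\rangle\cdot E$ is the restricted volume $\vol_{Y|E}(M)$ \cite[Thms.~A and B]{BFJ}.
\item[(b)] If $E$ lies in the augmented base locus of $M$, then $\vol_{Y|E}(M)=0$. Otherwise $\vol_{Y|E}(M)=\lim M_k^{d-1}\cdot\widetilde E/k^{d-1}$, where $\widetilde E\subset Y_k$ is the strict transform \cite[Thms.~2.13 and 5.7]{ELMNP}.
\end{enumerate}

\begin{lem}\label{lem:curve}
Let $Y$ be a smooth complex projective variety of dimension $d\ge1$. Let $E_1,\dots,E_r$ be distinct prime divisors with dense open subsets $E_i^\circ$. Let $\alpha\in\N^1(Y)_\RR$ and $b_i\ge0$, and suppose that $\alpha-\sum b_iE_i$ is not pseudo-effective. Then there are a morphism $f\colon C\to Y$ from a smooth projective connected curve and disjoint finite sets $\Sigma_i\subset C$ such that $f$ meets $E_i^\circ$ transversally at the points of $\Sigma_i$ and
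\[
\deg f^*\alpha<\sum_i b_i\,\#\Sigma_i.
\]
Given countably many proper closed subsets of $Y$, one can arrange that none of them contains $f(C)$.
\end{lem}

\begin{proof}
For $d=1$, take $C=Y$. Suppose that $d\ge2$. Put $\Theta=\alpha-\sum b_iE_i$ and let $A$ be ample. The continuous function $s\mapsto\vol(A+s\Theta)$ is positive at $0$ and vanishes for large $s$. So its derivative is negative at some point where $A+s\Theta$ is big. By (a), after approximating and scaling, we obtain a big divisor $M$ with $\langle M^{d-1}\rangle\cdot\Theta<0$. By (a) and (b), for some $k$,
\[
M_k^{d-1}\cdot\nu_k^*\alpha<\sum_ib_i\,M_k^{d-1}\cdot\widetilde E_i.
\]
Shrink the $E_i^\circ$ so that they are smooth and disjoint, and so that $\nu_k$ is an isomorphism near them. Let $C$ be the intersection of $d-1$ very general members of the big and free linear system $|M_k|$. By Bertini's theorem, $C$ is smooth and connected, and it meets $\widetilde E_i$ transversally and only above $E_i^\circ$. Take $\Sigma_i=C\cap\widetilde E_i$.
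\end{proof}

For an $\RR$-divisor $D$ on $X$, put $[D]_\orb:=[D]-\sum_\cY\val_\cY(D)[\cY]$.

\begin{thm}\label{thm:cone}
The cone $\PEff_\orb(\cX)$ is the closure of the cone generated by the classes $[\cY]$ and the classes $[D]_\orb$ of effective divisors $D$ on $X$. More precisely, if $\theta\in\PEff_\orb(\cX)$ and $A$ is an ample $\RR$-divisor on $X$, then there is an effective $\RR$-divisor $D\equiv\theta_0+A$ with $\theta_\cY+\val_\cY(D)\ge0$ for all twisted sectors $\cY$.
\end{thm}

\begin{proof}
The classes $[\cY]$ are clearly pseudo-effective. The general member of a dominant family of stacky curves does not map into a given effective divisor $D$. So $[D]_\orb$ is pseudo-effective by Lemma~\ref{lem:geom}. It remains to prove the second assertion, since it gives
\[
\theta+[A]=[D]_\orb+\sum_\cY(\theta_\cY+\val_\cY(D))[\cY]
\]
with $A$ arbitrarily small.

Suppose first that $\val_\cY$ is trivial. Fix $f\colon C\to Y_\CC$ as in Lemma~\ref{lem:patch}, and assign the sector $\cY$ to arbitrarily many points of $f^{-1}(Y^\circ)$. Then \eqref{eq:patch} gives $\theta_\cY\ge0$. This settles the case $d=0$.

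Now let $d\ge1$. For each prime divisor $E$ among the $E_\cY$, put
\[
b_E:=\max\bigl(\{0\}\cup\{-\theta_\cY/m_\cY\mid E_\cY=E\}\bigr).
\]
The class $\nu^*\theta_0-\sum b_EE$ is pseudo-effective. Otherwise, choose a sector attaining the maximum for each $E$ with $b_E>0$. Lemma~\ref{lem:curve} then gives a curve which violates \eqref{eq:patch}.

Since $\nu^*A$ is big, there is an $\RR$-divisor $D'\ge\sum b_EE$ on $Y$ with $D'\equiv\nu^*(\theta_0+A)$. Put $D=\nu_*D'$. The divisor $D'-\nu^*D$ is exceptional and numerically trivial over $X_{\Fb}$. It vanishes by the negativity lemma \cite[Lem.~3.39]{KM}. Hence $D\equiv\theta_0+A$, and $\val_\cY(D)\ge m_\cY b_{E_\cY}\ge-\theta_\cY$ whenever $\val_\cY$ is non-trivial. The average of the Galois conjugates of $D$ is defined over $F$ and has the same properties.
\end{proof}

\section{Big raised line bundles; the Northcott property}\label{sec:northcott}

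For a finite extension $K/F$ and $x\in\cX(K)$, put
\[
h_{\cL,c}(x):=[K:\QQ]\,h_L(\overline x)+\sum_wc(\psi_w(x))\log q_w.
\]
Here $h_L$ is an absolute logarithmic Weil height, and $w$ runs over the places of $K$ not above $S$. A change of $h_L$ or $S$ changes this function by $O([K:\QQ])$. For $K=F$, it is $\log H_{\cL,c}+O(1)$. Fix an ample line bundle $A$ on $X$, and let $\mathbf1$ be the raising function with value $1$ on all twisted sectors.

\begin{thm}[Northcott property]\label{thm:northcott}
For a raised line bundle $(\cL,c)$ on a nice stack $\cX$, the following are equivalent.
\begin{enumerate}
\item The pair $(\cL,c)$ is big.
\item There is an effective $\QQ$-divisor $D$ on $X$ such that $L-D$ is ample and $c(\cY)+\val_\cY(D)>0$ for every twisted sector $\cY$.
\item There are a dense open substack $\cU\subset\cX$ and $\epsilon>0$ such that, for every $N$, the function $h_{\cL,c}-\epsilon h_{A,\mathbf1}$ is bounded below on the points of $\cU$ over extensions of $F$ of degree at most $N$.
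\end{enumerate}
If they hold, one can take for $\cU$ the complement of the support of $D$, and there are $C,m>0$ with
\[
\#\{x\in\cU\langle F\rangle\mid H_{\cL,c}(x)\le B\}\le CB^m\qquad(B\ge1).
\]
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). For small $\epsilon>0$, the class $[\cL,c]-2\epsilon[A]-\epsilon\sum[\cY]$ is pseudo-effective. Theorem~\ref{thm:cone} gives an effective $\RR$-divisor $D\equiv L-\epsilon A$ with $c(\cY)+\val_\cY(D)\ge\epsilon$. Approximate its coefficients by rational numbers.

(2)$\Rightarrow$(3). Choose $\epsilon>0$ such that $L-D-\epsilon A$ is ample and $c(\cY)+\val_\cY(D)\ge\epsilon$ for all twisted sectors. Let $x\in\cX(K)$ lie outside $D$. The local heights of $D$ are bounded below above $S$. Lemma~\ref{lem:arith}, applied to a Cartier multiple of $D$, therefore gives
\[
[K:\QQ]\,h_D(\overline x)\ge\sum_{w:\ \psi_w(x)\text{ twisted}}\val_{\psi_w(x)}(D)\log q_w-O([K:\QQ]).
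\]
Since $h_L\ge h_D+\epsilon h_A-O(1)$, we get $h_{\cL,c}(x)\ge\epsilon h_{A,\mathbf1}(x)-O([K:\QQ])$.

(3)$\Rightarrow$(1). Put $\theta=[\cL,c]-\epsilon[A,\mathbf1]$. As $[A,\mathbf1]$ is an interior point of $\PEff_\orb(\cX)$, it suffices to prove $(\cC,\theta)\ge0$ for every stacky curve $f\colon\cC\to\cX_{\Fb}$ meeting $\cU$. Choose a number field $K\supset F$ over which $f$ is defined and $\cC$ is a root stack of a curve $C$ along points $P_1,\dots,P_r\in C(K)$. Choose a non-constant $\phi\in K(C)$ with a simple zero at each $P_i$. Enlarge $S$ so that all these data have good reduction outside $S$.

For a large prime number $p$, the fiber $\phi^{-1}(p)$ is reduced, avoids the $P_i$ and maps into $\cU$. It gives points $x_j\in\cU(K_j)$ with $\sum_j[K_j:K]=\deg\phi$. Weil heights on a curve are asymptotically proportional to degrees. Hence the Weil height terms of $\sum_j(h_{\cL,c}-\epsilon h_{A,\mathbf1})(x_j)$ add up to
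\[
(\deg f^*\theta_0+o(1))[K:\QQ]\log p\qquad(p\to\infty).
\]
The residue of $x_j$ at $w$ is non-twisted unless the point meets some $P_i$ at $w$, which forces $w\mid p$. Fix $i$ and a place $\fp\mid p$ of $K$. By Hensel's lemma, this happens for exactly one pair $(j,w)$ with $w\mid\fp$, and then $(K_j)_w=K_\fp$. The intersection multiplicity is $\ord_\fp(p)=1$, so the residue is $\cY_{P_i}$. Summing over $i$ and $\fp$, we obtain
\[
\sum_j(h_{\cL,c}-\epsilon h_{A,\mathbf1})(x_j)=((\cC,\theta)+o(1))[K:\QQ]\log p.
\]
The left side is bounded below, so $(\cC,\theta)\ge0$.

Finally, \cite[Prop.~4.8]{DY} says that the number of $x\in\cX\langle F\rangle$ with $H_{A,\mathbf1}(x)\le B$ is bounded by a constant times a power of $B$. The last assertion follows, since $H_{\cL,c}\gg H_{A,\mathbf1}^\epsilon$ on $\cU\langle F\rangle$.
\end{proof}

\section{Fano root stacks; the counterexample}\label{sec:fano}

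Let $d\ge3$. Write the coordinates of $\PP^d$ as $(z:w:y)$, where $z=(z_1,z_2,z_3)$ and $y=(y_1,\dots,y_{d-3})$. Consider the linear forms
\[
f_j:=z_j,\qquad f_{3+j}:=w+jz_1+j^2z_2+j^3z_3\qquad(j=1,2,3).
\]
We also need six linear forms in $z$ alone. Put $\ell_j:=z_j$ for $j=1,2,3$, and
\begin{equation}\label{eq:lines}
\begin{aligned}
\ell_4&:=f_6-f_5=z_1+5z_2+19z_3,\\
\ell_5&:=f_4-f_6=-2(z_1+4z_2+13z_3),\\
\ell_6&:=f_5-f_4=z_1+3z_2+7z_3.
\end{aligned}
\end{equation}
We denote the corresponding lines in $\PP^2$ by the same letters. The last three lines pass through $\mathsf q:=(11:-6:1)$ and miss the vertices of the coordinate triangle. So the six lines have the triple point $\mathsf q$ and twelve nodes. It also follows that any four of the $f_i$ are linearly independent.

Let $X$ be the blowup of $\PP^d$ along $\{z=w=0\}$. It is a $\PP^{d-3}$-bundle over $\PP^3$. Let $D_1,\dots,D_6$ be the preimages of the planes $f_i=0$, and let $D_7$ be the exceptional divisor. For $d=3$, we have $X=\PP^3$ and $D_7$ is empty. The divisor $\sum D_i$ has simple normal crossings, and its non-empty strata are geometrically connected. Put $X^\circ:=X\setminus\bigcup D_i$.

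\begin{defn}
From now on, $\cX$ is the root stack \cite{Cadman} of $X$ along $D_1,\dots,D_7$ with orders
\[
(m_1,\dots,m_7)=(2,2,2,5,5,5,11).
\]
\end{defn}

This is a nice stack containing $X^\circ$ as a dense open substack. Let $\xi$ and $\eta$ be the pullbacks to $X$ of the hyperplane classes of $\PP^d$ and $\PP^3$. Then $D_7\sim\xi-\eta$ and $-K_X\sim(d-2)\xi+3\eta$. Thus $\omega_\cX^{-1}$ corresponds to
\begin{equation}\label{eq:L}
L=-K_X-\sum_{i=1}^7\Bigl(1-\frac1{m_i}\Bigr)D_i\sim_\QQ\Bigl(d-\frac{32}{11}\Bigr)\xi+\frac1{110}\eta.
\end{equation}

The sectors $\cY_\bb$ of $\cX$ are indexed by the integer vectors $\bb=(b_1,\dots,b_7)$ with $0\le b_i<m_i$ and $\bigcap_{b_i\ne0}D_i\ne\emptyset$. We have
\[
\age(\cY_\bb)=\sum_i\frac{b_i}{m_i},\qquad\val_{\cY_\bb}(D_i)=b_i.
\]
If a point of $X^\circ(F)$ has intersection multiplicities $r_i$ with the $D_i$ at $v\notin S$, then its residue is $\cY_\bb$ with $b_i\equiv r_i\pmod{m_i}$. Indeed, the $m_i$-th root of a local equation of $D_i$ is a coordinate on $\cX$, and it has order $r_i/m_i$ along the twisted arc.

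\begin{defn}
Put $\bb_0:=(1,1,1,0,0,0,0)$, so that $\age(\cY_{\bb_0})=3/2$. Define raising functions $c^-\le c^+$ by the following values on twisted sectors:
\[
c^-(\cY):=1-\age(\cY),\qquad
c^+(\cY):=\begin{cases}-1/2&(\cY=\cY_{\bb_0}),\\ \lceil\age(\cY)\rceil-\age(\cY)&(\cY\ne\cY_{\bb_0}).\end{cases}
\]
\end{defn}

Thus $c^-$ gives the orbifold anticanonical height, and $c^+$ has exactly one negative value.

\begin{thm}\label{thm:main}
Let $F$ be any number field, let $d\ge3$, and let $c$ be a raising function with $c^-\le c\le c^+$.
\begin{enumerate}
\item The stack $\cX$ is Fano, its $F$-points are Zariski dense, and $c$ is adequate.
\item If $d\ge4$, then $(\omega_\cX^{-1},c)$ is big, and $X^\circ(F)$ has only finitely many points of bounded height $H_{\omega_\cX^{-1},c}$.
\item For every thin subset $T\subset\cX\langle F\rangle$, there is $\delta>0$ such that
\[
\#\{x\in X^\circ(F)\setminus T\mid H_{\omega_\cX^{-1},c}(x)\le B\}\ge B^{1+\delta}
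\]
for all sufficiently large $B$.
\end{enumerate}
In particular, \cite[Conj.~5.6]{DY} is false.
\end{thm}

\begin{proof}[Proof of (1) and (2)]
Both coefficients in \eqref{eq:L} are positive, and $X$ embeds in $\PP^d\times\PP^3$. So $L$ is ample. The rest of (1) is clear.

For (2), take
\[
D=\tfrac15(D_1+D_2+D_3)+\tfrac18(D_4+D_5+D_6)+D_7\sim_\QQ\xi-\tfrac1{40}\eta.
\]
Then $L-D\sim_\QQ(d-\frac{43}{11})\xi+(\frac1{110}+\frac1{40})\eta$ is ample for $d\ge4$. At most three of $b_1,\dots,b_6$ are nonzero. Therefore
\[
\age(\cY_\bb)-\val_{\cY_\bb}(D)\le\tfrac3{10}(b_1+b_2+b_3)+\tfrac3{40}(b_4+b_5+b_6)\le\tfrac9{10}.
\]
Hence $c(\cY)+\val_\cY(D)\ge1/10$ on twisted sectors, and Theorem~\ref{thm:northcott} applies.
\end{proof}

\begin{rem}
For $d\ge4$, the theorem also contradicts \cite[Conj.~9.10]{DY}. That conjecture already fails for the threefold of \cite{LT}; in our examples the line bundle is ample.
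\end{rem}

\begin{rem}
For $d=3$, the valuation $\val_{\cY_{\bb_0}}$ is the multiplicity at the point $z=0$ of $\PP^3$, and $L$ has degree $1/10<1/2$. By Theorem~\ref{thm:cone}, the class $[\omega_\cX^{-1},c]$ is not even pseudo-effective. Thus \cite[Lem.~8.16]{DY}, which deduces the bigness of $(\cL,c)$ from that of $\cL$, needs a positivity assumption on $c$. Condition (2) of Theorem~\ref{thm:northcott} is the general criterion.
\end{rem}

Assertion (3) is proved in Section~\ref{sec:count}. We prepare a height estimate for it. Put $n:=[F:\QQ]$. The \emph{size} of an element of $\cO_F$ is the largest absolute value of its complex conjugates. For $\br\in\ZZ_{\ge0}^6$, put
\[
\gamma(\br):=\Bigl\lfloor\tfrac12(r_1+r_2+r_3)+\tfrac45(r_4+r_5+r_6)\Bigr\rfloor.
\]
This function is non-negative and non-decreasing, and $\gamma(j\br)\ge j\gamma(\br)$ for $j\in\ZZ_{\ge0}$.

\begin{lem}\label{lem:height}
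Let $x=(z:w:y)\in X^\circ(F)$ have coordinates in $\cO_F$ of size $O(R)$. Suppose that $(z,w)$ is primitive at every $v\notin S$, and put $\br_v:=(\ord_vf_i(z,w))_{1\le i\le6}$. Suppose that $\br_{v_0}=(1,1,1,0,0,0)$ for some $v_0\notin S$. Then, for $c\le c^+$,
\[
H_{\omega_\cX^{-1},c}(x)\ll R^{n(d+1)}\,q_{v_0}^{-2}\prod_{v\notin S\cup\{v_0\}}q_v^{-\gamma(\br_v)}.
\]
\end{lem}

\begin{proof}
The coefficients in \eqref{eq:L} add up to $d+1-39/10$, so $H_L(x)\ll R^{n(d+1-39/10)}$. Put $\beta_v:=\sum_{i\le6}(1-1/m_i)r_{v,i}$. Each $f_i(z,w)$ is a nonzero integer of norm $O(R^n)$, and $\sum_{i\le6}(1-1/m_i)=39/10$. Hence
\[
H_L(x)\ll R^{n(d+1)}\prod_{v\notin S}q_v^{-\beta_v}.
\]
By primitivity, the intersection multiplicities of $x$ with $D_1,\dots,D_7$ at $v$ are $(\br_v,0)$. The age of $\psi_v(x)$ is therefore congruent to $-\beta_v$ modulo $\ZZ$. It follows that
\[
c(\psi_v(x))-\beta_v\le-\lfloor\beta_v\rfloor=-\gamma(\br_v).
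\]
At $v_0$, the left side is at most $-1/2-3/2=-2$.
\end{proof}

\section{Six lines and their rational curves}\label{sec:surface}

Blow up the twelve nodes and the triple point $\mathsf q$ of the lines $\ell_1,\dots,\ell_6$ in $\PP^2_\QQ$. Then blow up the three points where the exceptional curve over $\mathsf q$ meets the strict transforms of $\ell_4,\ell_5,\ell_6$. Call the resulting surface $Z$, and the last three exceptional curves $E_4,E_5,E_6$. Let $\Delta_0\subset Z$ be the strict transform of the exceptional curve over $\mathsf q$, and let $\Delta_1,\dots,\Delta_6$ be those of the lines.

The curve $\Delta:=\sum_{i=0}^6\Delta_i$ is smooth, and $\Delta\sim-2K_Z$. The total transform of the sextic $\ell_1\cdots\ell_6=0$ is congruent to $\Delta$ modulo $2$. Let $\widetilde Z\to Z$ be the double cover obtained by adjoining a square root of $\ell_1\cdots\ell_6/z_1^6$. It is branched along $\Delta$, so $\widetilde Z$ is a K3 surface.

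\begin{defn}
An \emph{admissible curve} is a curve on $Z$ which is defined over $\QQ$, is isomorphic to $\PP^1_\QQ$, and meets $\Delta$ transversally in exactly two geometric points.
\end{defn}

For example, the exceptional curves over the nodes are admissible.

\subsection{Admissible curves and finite covers}

The argument of this subsection adapts \cite[\S3]{LT}, where a quotient of a Kummer surface is treated, to the surface $Z$. The use of several elliptic fibrations to escape thin sets goes back to Corvaja--Zannier \cite{CZ}; see also \cite{Demeio}.

Let $I\subset\{1,\dots,6\}$ be a set of three elements, at least two of which are in $\{1,2,3\}$. Put
\[
\pi_I:=\prod_{i\in I}\ell_i\Big/\prod_{i\notin I}\ell_i.
\]

\begin{lem}\label{lem:fib}
The function $\pi_I$ defines a non-isotrivial elliptic fibration $Z\to\PP^1$ over $\QQ$, whose zero section can be taken to be the exceptional curve over a node. It has a section of infinite order defined over $\QQ$. Translation by this section is an automorphism $\alpha_I$ of $Z$ preserving $\Delta$.
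\end{lem}

\begin{proof}
The lines indexed by $I$ form a triangle, whose vertices are not on the other three lines. So the triangle is smooth at the base points of the pencil of cubics, and the general member is smooth. All nine base points, including an infinitely near one if $I\ne\{1,2,3\}$, are blown up in $Z$. Thus $Z$ dominates the associated rational elliptic surface. On that surface the triangle gives a split fiber of type $I_3$. In particular, the fibration is not isotrivial.

Choose $j\in I\cap\{1,2,3\}$. The line $\ell_j$ contains three distinct rational base points, which are nodes. Their exceptional curves are sections through the same component of the $I_3$ fiber. Take one as the zero section. The other two specialize to distinct elements of $\GG_m(\QQ)\setminus\{1\}$. One of these is not $-1$, so the corresponding section has infinite order.

The translation is a birational self-map of $Z$ fixing $\pi_I$. The function field of $\widetilde Z$ is generated over that of $Z$ by $\sqrt{\pi_I}$. Hence the translation lifts to a birational self-map of $\widetilde Z$ commuting with the covering involution. Birational self-maps of K3 surfaces are automorphisms. It therefore descends to an automorphism of $Z$ preserving the branch curve.
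\end{proof}

Let $G$ be the group generated by the $\alpha_I$. It permutes the admissible curves.

\begin{lem}\label{lem:orbit}
The numerical class of an irreducible curve $\Gamma\subset Z_\CC$ not contained in $\Delta$ has an infinite $G$-orbit.
\end{lem}

\begin{proof}
We first find $I$ such that $\pi_I$ is not constant on $\Gamma$. The exceptional curve over a node $\ell_i\cap\ell_j$ is a section of $\pi_I$ whenever $I$ contains exactly one of $i,j$. The curve $E_k$ is a section of $\pi_{\{1,2,k\}}$. Any other $\Gamma$ maps onto a plane curve different from the six lines. The functions $(\ell_j/\ell_4)^2$, $j=1,2,3$, are quotients of two of the $\pi_I$. They cannot all be constant on a plane curve.

Now suppose that a positive power of $\alpha_I$ fixes $[\Gamma]$. It then fixes the sum of $[\Gamma]$ and a large multiple of the fiber class, which has positive self-intersection. By the Hodge index theorem, a further power acts trivially on the N\'eron--Severi lattice. This power preserves the zero section, which is a negative curve. That is impossible for a translation of infinite order.
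\end{proof}

\begin{lem}\label{lem:pi1}
The fundamental group of $(Z\setminus\Delta)(\CC)$ has order two.
\end{lem}

\begin{proof}
Let $M$ be the complement of the six lines in $\PP^2(\CC)$. It is a Zariski open subset of $Z\setminus\Delta$, so our group is a quotient of $\pi_1(M)$. Let $N$ be a small tubular neighborhood of $\ell_1$. It contains a general line, so $\pi_1(N\cap M)\to\pi_1(M)$ is surjective by the Zariski--Lefschetz theorem. The other lines cross $\ell_1$ at five distinct points. Hence $\pi_1(N\cap M)$ is generated by a central meridian $\gamma_1$ of $\ell_1$ and by meridians $\gamma_2,\dots,\gamma_6$ of the other lines, taken near the crossings.

The product $\gamma_1\gamma_i$ is a meridian of the exceptional curve over $\ell_1\cap\ell_i$. It is therefore trivial in $Z\setminus\Delta$. So our group is cyclic, and every meridian of $\ell_i$, $i\ge2$, equals $\gamma_1^{-1}$ in it. The node $\ell_2\cap\ell_3$ now gives $\gamma_1^{-2}=1$. The cover $\widetilde Z$ shows that the group is not trivial.
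\end{proof}

\begin{prop}\label{prop:nolift}
Let $Z_i\to Z_\CC$ be finitely many finite morphisms of degree at least two from normal irreducible surfaces. Then there are infinitely many admissible curves whose inclusion into $Z_\CC$ lifts to none of the $Z_i$.
\end{prop}

\begin{proof}
If $Z_i$ is \'etale over $Z\setminus\Delta$, then $Z_i=\widetilde Z_\CC$ by Lemma~\ref{lem:pi1}. No admissible curve lifts to this cover, since it meets the branch curve transversally.

By purity, each remaining $Z_i$ has an irreducible branch curve $\Gamma_i\not\subset\Delta$. The irreducible curves contracted by $\pi_{\{1,2,3\}}$ have finitely many numerical classes. By Lemma~\ref{lem:orbit}, the elements $g\in G$ sending some $[\Gamma_i]$ to one of these classes form a finite union of cosets of subgroups of infinite index. Such a union is never the whole group \cite[Lem.~4.1]{Neumann}. Hence there is $g\in G$ such that $\pi:=\pi_{\{1,2,3\}}\circ g$ contracts no $\Gamma_i$.

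By Lemma~\ref{lem:fib}, the fibration $\pi$ has infinitely many admissible sections. A lift of a section to $Z_i$ is a rational point of the generic fiber of $Z_i\to\PP^1$. If this regular integral curve has a rational point, it is geometrically integral. It is then a ramified cover of a non-isotrivial elliptic curve. So it has genus at least two, and it is not isotrivial, because quotients of constant abelian varieties are isotrivial. By the Mordell conjecture over function fields \cite{Grauert}, such a curve has finitely many rational points. Thus only finitely many sections lift to each $Z_i$.
\end{proof}

\subsection{A numerical inequality}

Let $C$ be an admissible curve which is not contracted in $\PP^2$. The morphism $\PP^1\cong C\to\PP^2$ is given by a triple $z(s,t)$ of binary forms of some degree $e\ge1$ without common zero. For a geometric point $P\in\PP^1$, let $\lambda_i=\lambda_i(P)$ be the order of $\ell_i(z(s,t))$ at $P$. Since $\ell_4+\ell_5+\ell_6=0$, the triple $(\lambda_4,\lambda_5,\lambda_6)$ is a permutation of $(\kappa,k,k)$ with $\kappa\ge k\ge0$. We write $\kappa=\kappa(P)$ and put
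\[
\br(P):=\bigl(\lambda_1,\lambda_2,\lambda_3,\max(\lambda_5,\lambda_6),\max(\lambda_4,\lambda_6),\max(\lambda_4,\lambda_5)\bigr).
\]
In the next section, $\kappa(P)$ will measure the cost of a congruence condition, and $\gamma(\br(P))$ the resulting decrease of the height.

\begin{lem}\label{lem:ineq}
We have $\sum_P\bigl(\gamma(\br(P))-\kappa(P)\bigr)\ge3e-1$.
\end{lem}

\begin{proof}
Put $|\lambda|=\sum_{i=1}^6\lambda_i$. The last three entries of $\br(P)$ add up to $2\kappa+k$. Hence
\[
\gamma(\br(P))-\kappa=\Bigl\lfloor\frac{|\lambda|}2+\frac{\kappa-2k}{10}\Bigr\rfloor.
\]
We claim that this is at least $\lfloor|\lambda|/2\rfloor$. This is clear if $\kappa\ge2k$. Otherwise $k>0$, and $P$ lies over $\mathsf q$. After the first blowup of $\mathsf q$, the curve has order $k$ along the exceptional curve, and order $\kappa-k$ along the strict transform of a line with $\lambda_i=\kappa$. Therefore
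\[
(C\cdot\Delta_0)_P=k-\min(k,\kappa-k)=2k-\kappa.
\]
By transversality, $2k-\kappa=1$. Then $|\lambda|=4k-1$ is odd, and the claim holds again.

The numbers $|\lambda(P)|$ add up to $6e$. Moreover $|\lambda(P)|\equiv(C\cdot\Delta)_P\pmod2$, so exactly two of them are odd. Thus $\sum_P\lfloor|\lambda(P)|/2\rfloor=3e-1$.
\end{proof}

\section{Rational points outside a thin subset}\label{sec:count}

For an admissible curve $C$ parametrized by $z(s,t)$ as above, define
\[
\Phi_C\colon\Aff^{d-1}\to X,\qquad(u_1,\dots,u_{d-1})\mapsto(z(1,u_1):u_2:\dots:u_{d-1}).
\]
It is birational onto the cone over the plane image of $C$.

\begin{lem}\label{lem:thin}
For every thin subset $T\subset\cX\langle F\rangle$, there is an admissible curve $C$, not contracted in $\PP^2$, such that $\Phi_C^{-1}(T\cap X^\circ(F))$ is a thin subset of $\Aff^{d-1}(F)$ in the sense of Serre.
\end{lem}

\begin{proof}
Thin morphisms are representable. So there are a dense open subset $U\subset X^\circ$ and finitely many geometrically irreducible finite \'etale covers $W_i\to U$ of degree at least two whose $F$-points cover $T\cap U(F)$. We may assume that $z$ maps $U$ into the complement of the six lines, which we regard as an open subset of $Z$. For all but finitely many admissible $C$, the preimage $U_C\subset U$ of $C$ is non-empty. It is then an open subset of $C\times\Aff^{d-2}$. It suffices to find such a $C$ for which no $W_i$ has a section over $(U_C)_\CC$.

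We work over $\CC$. Let $Z_i$ be the normalization of $Z$ in the algebraic closure of $\CC(Z)$ in $\CC(W_i)$. The morphism $W_i\to Z$ factors through $Z_i$. If $Z_i=Z$, its general fiber is irreducible and has degree at least two over the fiber of $U\to Z$. A section over $U_C$ is then impossible for all but finitely many $C$. If $Z_i\ne Z$, a section over $U_C$, restricted to $C\times\{u\}$ for general $u$, gives a lift of $C$ to $Z_i$. Proposition~\ref{prop:nolift} completes the proof.
\end{proof}

We use two standard facts about $\cO_F$. First, the covering radius of a nonzero ideal $\fa$ in $F\otimes\RR$ is $O(\Nm(\fa)^{1/n})$. So every residue class modulo $\fa$ has $\asymp R^n/\Nm(\fa)$ elements of size at most $R$, once this ratio is large. Second, fix a nonzero ideal $\fm$. For large $Q$ there is a set $\cP(Q)\subset1+\fm$ with the following properties: it has $\gg Q^n/\log Q$ elements, these generate pairwise distinct prime ideals, and all their complex conjugates have absolute value $\asymp Q$. This follows from the prime ideal theorem for ray classes and Dirichlet's unit theorem.

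\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Choose $C$ as in Lemma~\ref{lem:thin}, and write $\Phi=\Phi_C$. Implied constants below may depend on $F$, $T$, $C$ and the height, but not on $Q$.

\emph{Step 1: congruences which avoid $T$.} Let $T'\subset\Aff^{d-1}(F)$ consist of the points $u$ such that $\Phi(u)\notin X^\circ(F)\setminus T$, or $\ell_i(z(1,u_1))=0$ for some $i$. This set is thin. By \cite[Thm.~3.5.3]{Serre}, there is a finite set $S_0$ of finite places such that $T'$ is not dense in $\prod_{v\in S_0}F_v^{d-1}$. Take a non-empty open subset $\Omega$ of this product disjoint from $T'$. By weak approximation, it contains an $F$-point. We translate the parameter $u_1$, and multiply $z$ by a nonzero integer, which rescales the other coordinates. We may thus assume that $z(s,t)$ has coefficients in $\cO_F$, and that this point is $(1,w_0,y_0)$ with $w_0\in\cO_F$ and $y_0\in\cO_F^{d-3}$.

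Factor the six binary forms over $F$ as
\[
\ell_i(z(s,t))=\varepsilon_i\prod_\phi\phi(s,t)^{\lambda_i(\phi)}\qquad(\varepsilon_i\in F^\times),
\]
where $\phi$ runs over the non-proportional irreducible factors of their product. The values of $\lambda_i$, $\kappa$ and $\br$ are the same at all roots of $\phi$, and we denote them by $\lambda_i(\phi)$, $\kappa(\phi)$ and $\br(\phi)$. Note that $\phi(1,1)\ne0$. Enlarge $S\supset S_0$ so that the $\phi$ have $S$-integral coefficients, and so that their pairwise resultants and the $\varepsilon_i$ are $S$-units. Let $\fm$ be a high power of the product of the finite primes in $S$. Suppose that
\begin{equation}\label{eq:cong}
s\equiv t\equiv g\equiv1,\qquad w\equiv w_0,\qquad y\equiv y_0\pmod\fm.
\end{equation}
Then $\ord_v\phi(s,t)=\ord_v\phi(1,1)$ for finite $v\in S$. Moreover, the point
\begin{equation}\label{eq:point}
x=(g\,z(s,t):w:y)=\Phi\Bigl(\frac ts,\frac w{gs^e},\frac y{gs^e}\Bigr)
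\end{equation}
comes from $\Omega$, so it lies in $X^\circ(F)\setminus T$.

Put $a:=\sum_P\kappa(P)$, so that $a\le3e$. Let $Q$ be a large real number, and put $R:=Q^{5e}$. We now choose $s,t,g,w,y$ subject to \eqref{eq:cong}.

\emph{Step 2: the point on the curve.} Fix a small $\epsilon\in(0,1)$. Take $s\in\cP(Q)$, and take $t\in s+\fm$ with $0<|\sigma(t-s)|\le\epsilon|\sigma(s)|$ for all embeddings $\sigma\colon F\to\CC$. There are $\gg Q^{2n}/\log Q$ such pairs. The norm of $t-s$ is smaller in absolute value than that of the prime element $s$, so $s$ and $t$ are coprime. As $\epsilon$ is small, we have $|\sigma(\phi(s,t))|\asymp Q^{\deg\phi}$ for every $\sigma$. Let $\fa_\phi$ be the prime-to-$S$ part of the ideal $(\phi(s,t))$. These ideals are pairwise coprime, and
\begin{equation}\label{eq:norm}
\Nm(\fa_\phi)\asymp Q^{n\deg\phi}.
\end{equation}
For each $\phi$, one of $\lambda_1(\phi),\lambda_2(\phi),\lambda_3(\phi)$ is zero. Hence $z(s,t)$ is primitive at every $v\notin S$.

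\emph{Step 3: the point in the fiber.} Take $g\in\cP(RQ^{-e})$. There are $\gg(RQ^{-e})^n/\log Q$ choices. The prime $v_0=(g)$ has norm $\asymp Q^{4en}$, so it is outside $S$ and divides none of the $\ell_i(z(s,t))$.

For each $\phi$, choose $i_0\in\{4,5,6\}$ with $\lambda_{i_0}(\phi)=\kappa(\phi)$, and choose $i\in\{4,5,6\}\setminus\{i_0\}$. Impose the condition
\begin{equation}\label{eq:w}
f_i(g\,z(s,t),w)\equiv0\pmod{\fa_\phi^{\kappa(\phi)}}.
\end{equation}
Since $f_i$ is monic in $w$, the conditions \eqref{eq:cong} and \eqref{eq:w} put $w$ in one residue class modulo an ideal of norm $\asymp Q^{an}$. This class has $\gg(RQ^{-a})^n\ge Q^{2en}$ elements of size at most $R$. Only $O(Q^{en})$ multiples of $g$ have size at most $R$, and we discard them. Finally, take $y$ with entries of size at most $R$; there are $\gg R^{(d-3)n}$ choices.

Different choices give different points \eqref{eq:point}. Indeed, $C\to\PP^2$ is injective outside the six lines, so $x$ determines $t/s$. The denominator ideal of $t/s$ is $(s)$, which determines $s$ and $t$. Then $x$ determines $w/g$, whose denominator ideal is $(g)$. This determines $g$, $w$ and $y$. The number of points obtained is therefore
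\begin{equation}\label{eq:number}
\gg\bigl(R^{d-1}Q^{2-e-a}\bigr)^n/(\log Q)^2.
\end{equation}

\emph{Step 4: the height.} The coordinates in \eqref{eq:point} have size $O(R)$. The vector $(g\,z(s,t),w)$ is primitive outside $S$, and $\br_{v_0}=(1,1,1,0,0,0)$. So Lemma~\ref{lem:height} applies.

Suppose that $j:=\ord_v\fa_\phi>0$. We claim that $\br_v\ge j\,\br(\phi)$ in each entry. This is clear for the first three entries. For the others, we may assume by symmetry that $i_0=4$ and $i=5$. The last three entries of $\br(\phi)$ are then $(k,\kappa,\kappa)$, where $k=\lambda_5(\phi)=\lambda_6(\phi)$. By \eqref{eq:w}, we have $\ord_vf_5\ge j\kappa$. By \eqref{eq:lines}, the values of the forms at our point satisfy
\[
f_6=f_5+g\,\ell_4(z(s,t)),\qquad f_4=f_5-g\,\ell_6(z(s,t)).
\]
Hence $\ord_vf_6\ge j\kappa$ and $\ord_vf_4\ge jk$, as claimed.

It follows that $\gamma(\br_v)\ge j\gamma(\br(\phi))$. By Lemma~\ref{lem:ineq}, we have $\sum_\phi\deg(\phi)\gamma(\br(\phi))\ge a+3e-1$. Lemma~\ref{lem:height} and \eqref{eq:norm} now give
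\begin{equation}\label{eq:ht}
H_{\omega_\cX^{-1},c}(x)\ll\bigl(R^{d+1}\cdot(RQ^{-e})^{-2}\cdot Q^{-(a+3e-1)}\bigr)^n=\bigl(R^{d-1}Q^{1-e-a}\bigr)^n.
\end{equation}

Put $M:=5e(d-1)+1-e-a$, which is positive. By \eqref{eq:number} and \eqref{eq:ht}, for every large $Q$ the set $X^\circ(F)\setminus T$ contains $\gg Q^{n(M+1)}/(\log Q)^2$ points of height $O(Q^{nM})$. Thus it contains $\gg B^{1+1/M}/(\log B)^2$ points of height at most $B$, for every large $B$. Any $\delta$ with $0<\delta<1/M$ has the required property.
\end{proof}

\end{document}
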